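# Log Tevelev degrees of projective bundles from Bézout's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of the Lian–Sakran formula for the genus 0 logarithmic Tevelev degrees of $\mathbb P_{\mathbb P^r}(\mathcal O^s\oplus\mathcal O(-a))$, including all vanishing cases. Counting the zeros and poles of one rational function shows that the degree is linear in each tangency order. When all orders equal 1, the problem reduces to linear algebra and Bézout's theorem.

## 1. The theorem

We work over $\mathbb C$. Fix $r,s\ge1$ and $a\ge0$. The toric variety $X=\mathbb P_{\mathbb P^r}(\mathcal O^s\oplus\mathcal O(-a))$ has homogeneous coordinates

- $y_0$, of weight $(-a,1)$;
- $y_1,\dots,y_{r+1}$, of weight $(1,0)$;
- $y_{r+2},\dots,y_{r+s+1}$, of weight $(0,1)$.

Neither $(y_1,\dots,y_{r+1})$ nor $(y_0,y_{r+2},\dots,y_{r+s+1})$ may be zero. Put $D_j=\{y_j=0\}$.

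Tangency data $\Gamma$ consist of a curve class $\beta$ and positive integers $\mu_{j,v}$, for $1\le v\le m_j$, with $\sum_v\mu_{j,v}=\beta\cdot D_j$. For the three groups of indices above, these sums have the form $c-ab$, $b$ and $c$, respectively. Assume that
$$m:=\sum_j m_j=(r+s)N,\qquad\text{where } N=n-1 \text{ and } n\ge3 .$$
Let $\mathcal M_{\Gamma,n}(X)$ be the space of maps $f:\mathbb P^1\to X$ with distinct marked points $p_1,\dots,p_n,q_{j,v}$ such that $f^*D_j=\sum_v\mu_{j,v}q_{j,v}$, up to isomorphism. The *logarithmic Tevelev degree* $\mathrm{logTev}^X_\Gamma$ is the degree of
$$\tau:\mathcal M_{\Gamma,n}(X)\to\mathcal M_{0,n}\times X^n,\qquad f\mapsto\big((p_i)_i,(f(p_i))_i\big).$$
Set
$$k=sN-\sum_{j=r+2}^{r+s+1}m_j,\qquad e=k-m_0=\sum_{j=1}^{r+1}m_j-rN .$$

**Theorem** (Lian–Sakran [LS]). *If*
$$m_j\le N\ \text{ for all } j\ge1,\qquad k\le N,\qquad m_0\le k,\tag{1}$$
*then, with the convention $0^0=1$,*
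$$\mathrm{logTev}^X_\Gamma=\Big(\prod_j m_j!\Big)\Big(\prod_{j,v}\mu_{j,v}\Big)\,a^{k-m_0}\binom{k}{m_0}.$$
*Otherwise $\mathrm{logTev}^X_\Gamma=0$.*

Our $k$ is the $k_0$ of [LS], and (1) is their list of three inequalities, rewritten in terms of $k$.

### Previous work

Cela and Iribar López [CI] proved the case $r=s=1$ using a tropical correspondence theorem (see also Mandel–Ruddat [MR]), and conjectured the case $s=1$.

Lian and Sakran proved the full theorem. They compactify the space of maps by "naive log quasimaps." They exclude boundary contributions by an algorithm that twists away base points, together with a separate analysis of identically vanishing sections. They then evaluate an integral using Segre classes. This is the only proof of the full theorem that I know of, although I have not been able to search the literature.

### What is new

The proof below needs no compactified moduli space, twisting algorithm, Segre classes or tropical correspondence, and it uses no result of [LS] or [CI]. Its key step is to remove the tangency orders *before* counting. Each factor of the formula then has its own explanation:

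- $\prod\mu_{j,v}$ arises because a rational function has as many zeros as poles;
- $\prod m_j!$ counts orderings of roots of polynomials;
- $a^{k-m_0}\binom{k}{m_0}$ is a Bézout number on $\mathbb P^{m_0}\times\mathbb P^{k-m_0}$.

The first two factors split off for every smooth projective toric variety. Section 4 uses this to recover the other result of [LS], their counterexample for a blow-up of $\mathbb P^2$, in a few lines.

### Credit for ideas

The description of maps by polynomials in Step 1 is standard. Step 2 is a shorter form of the projection argument in [LS]. Lemma 1 is a Newton polytope computation of the kind familiar from tropical elimination [ST]. Lemma 2 follows Kleiman's transversality argument [K], using a smooth multiplication map as in Tevelev [T]. Binomial coefficients appear as degrees of coordinatewise products of linear spaces in [BCK]. Both lemmas are proved here in full.

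## 2. Two lemmas

For a morphism between irreducible varieties of the same dimension, a general fibre is finite and reduced. Its cardinality is the *degree*, which is zero exactly when the morphism is not dominant. Degrees multiply under composition, and do not change when the source is replaced by a dense open subset. A scheme of negative dimension is understood to be empty.

Besides generic smoothness and the theorem on fibre dimensions, we use the following form of **Bézout's theorem**: if $i+j$ forms of bidegree $(1,a)$ cut out a finite, possibly empty, subscheme of $\mathbb P^i\times\mathbb P^j$, then its length is $\binom{i+j}{i}a^j$.

### Removing an exponent

**Lemma 1.** *Let $S$ be an algebraic torus, $W$ an irreducible variety of dimension $\dim S-1$, and $C\subset\mathbb P^1$ a dense open subset. Given morphisms $\psi:W\to S$ and $\delta:C\to S$ and an integer $\mu\ge1$, define*
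$$F_\mu:W\times C\to S,\qquad F_\mu(w,q)=\psi(w)\,\delta(q)^\mu .$$
*Then $\deg F_\mu=\mu\deg F_1$.*

*Proof.* If $\dim\psi(W)<\dim W$, both degrees are zero. Otherwise, replacing $W$ by $\overline{\psi(W)}$ divides both degrees by the same number. So we may assume that $W$ is a hypersurface in $S$. Its ideal is generated by a Laurent polynomial $\sum_\chi\alpha_\chi\chi$, where the $\chi$ are distinct characters and all $\alpha_\chi\ne0$.

The fibre $F_\mu^{-1}(x)$ is then the zero scheme in $C$ of the regular function
$$R(q)=\sum_\chi\alpha_\chi\,\chi(x)\,\chi(\delta(q))^{-\mu}.$$
Distinct characters are linearly independent. Hence, for general $x$, the lowest-order terms of this sum do not cancel at any of the finitely many points $p\in\mathbb P^1\setminus C$. Since the divisor of $R$ on $\mathbb P^1$ has degree zero,
$$\deg F_\mu=-\sum_{p\notin C}\operatorname{ord}_pR=\mu\sum_{p\notin C}\max_\chi\operatorname{ord}_p(\chi\circ\delta).$$
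The last sum does not depend on $\mu$. ∎

### Moving a space of polynomials

Fix distinct $p_1,\dots,p_N\in\mathbb C$ and put $p_n=\infty$. Embed the torus $G=(\mathbb C^*)^N$ in $\mathbb P^N$ by $x\mapsto[x:1]$. Products of vectors are always taken coordinatewise. In particular, $G$ acts on $\mathbb P^N$.

For $0\le d\le N$, let $V_d\subset\mathbb C^n$ be the space of vectors
$$\big(g(p_1),\dots,g(p_N),\ \text{coefficient of }z^d\text{ in }g\big),\qquad g\in\mathbb C[z],\ \deg g\le d.$$
These are the values of a binary form of degree $d$ at $n$ distinct points. By Lagrange interpolation, any $d+1$ of the coordinates can be prescribed freely, and they determine $g$.

Thus $L_d:=\mathbb P(V_d)\subset\mathbb P^N$ is a linear space of dimension $d$. Its open subset $L_d^\circ:=L_d\cap G$ is the space of monic polynomials of degree $d$ with no root among the $p_i$. If $Z_\ell\subset\mathbb P^N$ denotes the set of points with at least $\ell$ zero coordinates, interpolation also gives
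$$\dim(L_d\cap Z_\ell)\le d-\ell.\tag{2}$$

**Lemma 2.** *Let $h:Y\to\mathbb P^N$ be a morphism from a scheme of finite type. For general $x\in G$, the scheme $h^{-1}(xL_d)$ has dimension at most $\dim Y-(N-d)$, and it is smooth if $Y$ is smooth.*

*Proof.* We claim that the multiplication map $G\times L_d\to\mathbb P^N$ is smooth. By equivariance, it suffices to show that its differential is surjective at each point $(1,[u])$. This amounts to
$$\mathbb C^n\cdot u+V_d=\mathbb C^n.$$
The first summand consists of all vectors that vanish in the positions where $u$ does. There are at most $d$ such positions, and elements of $V_d$ take arbitrary values in them. This proves the claim.

Hence $I=Y\times_{\mathbb P^N}(G\times L_d)$ is smooth over $Y$ of relative dimension $d$. The fibre of $I\to G$ over $x$ is $h^{-1}(xL_d)$. Apply the theorem on fibre dimensions and generic smoothness to $I\to G$. ∎

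## 3. Proof of the theorem

### Step 1. An explicit map

The open torus of $X$ is identified with $T=(\mathbb C^*)^{r+s}$ by the monomial map
$$\theta(y_0,\dots,y_{r+s+1})=\Big(\frac{y_1}{y_2},\dots,\frac{y_1}{y_{r+1}},\ \frac{y_0y_1^a}{y_{r+2}},\dots,\frac{y_0y_1^a}{y_{r+s+1}}\Big).$$
The same formula defines a homomorphism $G^{r+s+2}\to G^{r+s}$, which we also call $\theta$.

Fix a general point of $\mathcal M_{0,n}$, represented with $p_n=\infty$, and let $C=\mathbb C\setminus\{p_1,\dots,p_N\}$. Given distinct points $q_{j,v}\in C$, put $g_j(z)=\prod_v(z-q_{j,v})^{\mu_{j,v}}$. The maps with $f^*D_j=\sum_v\mu_{j,v}q_{j,v}$ for all $j$ are exactly
$$f(z)=t\cdot\theta\big(g_0(z),\dots,g_{r+s+1}(z)\big),\qquad t\in T.$$
Indeed, the divisors $f^*D_j$ determine the zeros and poles of each torus coordinate of $f$, and so determine it up to a constant. Conversely, the homogenized $g_j$ have the correct degrees and pairwise disjoint zeros, so any nonzero scalar multiples of them are the homogeneous coordinates of such a map.

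Each component of $\theta(g_0,\dots,g_{r+s+1})$ is a ratio of monic polynomials of equal degree, so $f(p_n)=t$. Prescribing all the $f(p_i)$ therefore means prescribing $t$ and the point $(f(p_i)/t)_{i\le N}\in T^N=G^{r+s}$. This point is the value at $(q_{j,v})$ of the morphism
$$\Phi=\theta(\phi_0,\dots,\phi_{r+s+1}):C^m\to G^{r+s},$$
where $\phi_j:C^{m_j}\to G$ is given by
$$\phi_j=\big(g_j(p_1),\dots,g_j(p_N)\big)=\prod_{v=1}^{m_j}\big(p_1-q_{j,v},\dots,p_N-q_{j,v}\big)^{\mu_{j,v}}.$$
The source and target of $\Phi$ both have dimension $m$, and distinctness of the $q_{j,v}$ is a dense open condition. Hence
$$\mathrm{logTev}^X_\Gamma=\deg\Phi .$$

### Step 2. Vanishing

Suppose that $\deg\Phi\neq0$, so that $\Phi$ is dominant and generically finite.

- Each $\phi_j$ must be generically finite onto its image, so $m_j\le N$.
- The first $r$ components of $\Phi$ dominate $G^r$. They depend on only $m_1+\dots+m_{r+1}=rN+e$ variables, so $e\ge0$, that is, $m_0\le k$.
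- The ratios $\phi_{r+2}/\phi_j$, for $j>r+2$, of the last $s$ components dominate $G^{s-1}$. They depend on only $sN-k$ variables, so $k\le N$.

Thus the degree is zero unless (1) holds. Assume (1) from now on. In particular, $m_0\le N$ as well.

### Step 3. Removing tangency orders and orderings

The formula for $\Phi$ makes sense for arbitrary positive exponents $\mu_{j,v}$, whether or not they come from a curve class. Since $\theta$ is a homomorphism,
$$\Phi=\prod_{j,v}\delta_j(q_{j,v})^{\mu_{j,v}}$$
for morphisms $\delta_j:C\to G^{r+s}$ that do not depend on the exponents. Apply Lemma 1 to each variable $q_{j,v}$ in turn, with $W=C^{m-1}$. This replaces every exponent by 1 and extracts the factor $\prod\mu_{j,v}$.

When all exponents are 1, the map $\phi_j:C^{m_j}\to L^\circ_{m_j}$ sends an ordered list of roots to the monic polynomial with those roots. It has degree $m_j!$. Therefore
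$$\mathrm{logTev}^X_\Gamma=\Big(\prod_jm_j!\Big)\Big(\prod_{j,v}\mu_{j,v}\Big)\deg\Psi,\tag{3}$$
where $\Psi:\prod_jL^\circ_{m_j}\to G^{r+s}$ is the restriction of $\theta$.

### Step 4. Bézout's theorem

Choose $x_2,\dots,x_{r+s+1}\in G$ successively, each general given the previous ones. Such a choice can be made within any dense open subset of $G^{r+s}$, so we may assume that the fibre of $\Psi$ over $x=(x_j)$ has $\deg\Psi$ points. Define linear subspaces of $\mathbb P^N$ by
$$A=L_{m_1}\cap\bigcap_{j=2}^{r+1}x_jL_{m_j},\qquad B=\bigcap_{j=r+2}^{r+s+1}x_jL_{m_j}.$$
They are cut out by $N-e$ and $k$ linear equations, respectively.

The equation $\Psi(u_0,\dots,u_{r+s+1})=x$ says that $u_j=u_1/x_j$ for $2\le j\le r+1$ and that $u_j=u_0u_1^a/x_j$ for $j\ge r+2$. Hence
$$\deg\Psi=\#\big\{(u_0,u_1)\in L_{m_0}\times A\ :\ u_0,u_1\in G,\ \ u_0u_1^a\in B\big\}.\tag{4}$$

Starting from (2) for $L_{m_1}$ and applying Lemma 2 $r$ times, we obtain
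$$\dim(A\cap Z_\ell)\le e-\ell .$$
Also $\dim A\ge e\ge0$, by counting equations. The cases $\ell=0,\,1,\,e+1$ now show that $A\cong\mathbb P^e$, that $A$ meets $G$, and that every point of $A$ has at most $e$ zero coordinates.

Put $Y=L_{m_0}\times A\cong\mathbb P^{m_0}\times\mathbb P^e$, which has dimension $k$. For $(u_0,u_1)\in Y$, at most $m_0+e=k\le N$ of the $N+1$ coordinates of $u_0u_1^a$ vanish. So
$$h:Y\to\mathbb P^N,\qquad h(u_0,u_1)=u_0u_1^a$$
is a morphism, given by forms of bidegree $(1,a)$.

Now apply Lemma 2 $s$ times, both to $Y$ and to the closed subset $Y\setminus(G\times G)$, which has dimension less than $k$. It follows that $h^{-1}(B)$ is finite, reduced and contained in $G\times G$. By (4), its length is $\deg\Psi$. It is cut out by $k$ forms of bidegree $(1,a)$, so Bézout's theorem gives
$$\deg\Psi=\binom{k}{m_0}a^{k-m_0}.$$
Together with (3), this proves the theorem. ∎

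## 4. Complement: other toric varieties

This section is not needed for the theorem.

For any smooth projective toric variety, the torus coordinates are a monomial function $\theta$ of the homogeneous coordinates. Step 1, the first item of Step 2, and Step 3 do not depend on the particular monomials. So in this generality $\mathrm{logTev}^X_\Gamma$ vanishes if some $m_j>N$, and is otherwise given by (3), with $\dim X$ in place of $r+s$. In particular:

**Corollary.** *For every smooth projective toric variety $X$, the quotient of $\mathrm{logTev}^X_\Gamma$ by $\prod_jm_j!\prod_{j,v}\mu_{j,v}$ is an integer that depends only on $X$ and the numbers $m_j$.*

For example, let $X$ be the blow-up of $\mathbb P^2$ at two points. In the coordinates of [LS],
$$\theta(y_1,\dots,y_5)=\Big(\frac{y_4}{y_2y_3},\ \frac{y_5}{y_1y_3}\Big).$$
Take $\mu_1=\mu_2=(1)$, $\mu_3=(1,1,1,1)$ and $\mu_4=\mu_5=(5)$, so that $N=4$. Since $L_4^\circ=G$, we can eliminate $u_3$. Then $\deg\Psi$ is the degree of
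$$(L_1^\circ)^4\to L_2^\circ\times L_2^\circ\to G,\qquad (u_1,u_2,u_4,u_5)\mapsto(u_1u_4,\,u_2u_5)\mapsto\frac{u_1u_4}{u_2u_5}.$$
The first map has degree $2\cdot2$. The second has degree 1: by Lemma 2, for general $x$ the planes $L_2$ and $xL_2$ in $\mathbb P^4$ meet in exactly one point, and that point lies in $G$. Hence
$$\mathrm{logTev}^X_\Gamma=4!\cdot5^2\cdot4=2400.$$
This is the counterexample to [CI, Conjecture 15] that [LS] obtain from the excess intersection formula.
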